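\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\bE{\mathbf{E}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cZ{\mathcal{Z}}
\def\d{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Degree distributions of partial duplication graphs]{Long-time limits and log-periodic degree distributions for partial duplication graphs}
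\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial duplication graph is analyzed for every value of its edge retention probability $p$.
Almost sure asymptotics are obtained for the number of non-isolated vertices and for their degree distribution, which was known to converge when $p<1/e$.
This distribution is shown to converge to a probability law if and only if $p\le 1/e$.
For $1/e<p<p_*\approx0.567$ it is tight and has a power tail with a logarithmic correction, but it follows a nonconstant periodic function of the logarithm of the graph size.
Rayleigh and Gaussian limits for the logarithm of the degree are found for $p=p_*$ and $p>p_*$.
\end{abstract}
\maketitle

\section{Introduction}
We study the partial duplication graph $(G_n,n\ge n_0)$ with retention probability $p\in(0,1)$.
It starts from a simple graph $G_{n_0}$ with $n_0$ vertices and at least one edge.
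To pass from $G_n$ to $G_{n+1}$, a vertex $v$ is chosen uniformly, and a new vertex is joined to each neighbour of $v$ independently with probability $p$.
The model was proposed for gene and protein networks by Bhan, Galas and Dewey \cite{BGD} and by Chung, Lu, Dewey and Galas \cite{CLDG}.
An isolated vertex stays isolated, and so do all its copies.
Deleting these vertices leaves the duplication-divergence network of Ispolatov, Krapivsky and Yuryev \cite{IKY}, which is connected if $G_{n_0}$ is.
We determine for which $p$ this network has a limiting degree distribution, and what replaces the limit when it has none.

In detail, let $N_{n,k}$ be the number of vertices of degree $k$ in $G_n$, and put
\[
N_n=\sum_{k\ge1}N_{n,k},\qquad \pi_n(k)=\frac{N_{n,k}}{N_n}\quad(k\ge1).
\]
The relevant parameters are
\begin{equation}\label{def:par}
b=\log\frac1p,\qquad \Lambda(s)=ps+p^s,\qquad \lambda=\min_{0\le s\le1}\Lambda(s),
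\end{equation}
and the solution $p_*=0.5671\ldots$ of $pe^p=1$.

A power law for the degrees was proposed in \cite{CLDG}, and Bebek et al.\ \cite{BBC} pointed out that the argument does not account for the isolated vertices.
Hermann and Pfaffelhuber \cite{HP16} proved that $N_n/n\to0$ almost surely for $p\le p_*$, while $\EE N_n/n$ has a positive limit for $p>p_*$.
For $p<1/e$, Jordan \cite{Jor} showed that $\pi_n$ converges in probability to a deterministic law $\pi$.
Jacquet, Turowski and Szpankowski \cite{JTS} then proved that $\pi(k)\sim Ck^{-1-s}$, where $s>1$ solves $\Lambda(s)=2p$.
Jordan's argument uses an auxiliary Markov chain that ceases to be positive recurrent at $p=1/e$.
To our knowledge, the behaviour of $\pi_n$ for $p\ge1/e$ has remained open.
The non-rigorous analysis in \cite{IKY} predicts a law of order $k^{-2}$ for $1/e\le p<1/2$.

\subsection{Statement of Main Results}
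The minimum of $\Lambda$ over $\RR$ is attained at
\[
\gamma=1+\frac{\log b}{b},
\]
which decreases from $1$ to $0$ as $p$ increases from $1/e$ to $p_*$.
Thus $\lambda=2p$ for $p\le1/e$, $\lambda=p\gamma+p/b$ for $1/e\le p\le p_*$, and $\lambda=1$ for $p\ge p_*$.
We also set $L=b/p$.
Our first result concerns the middle range.

\begin{theorem}\label{thm:osc}
Let $1/e<p<p_*$.
There is a probability law $\pi$ on $\{1,2,\dots\}$, depending only on $p$, with
\[
\pi(k)\sim C_p\,k^{-1-\gamma}\log k\quad\text{as }k\to\infty,\qquad C_p>0,
\]
for which the following holds.
With probability one, there are a number $W\in(0,\infty)$ and a continuous $L$-periodic map $\tau\mapsto w(\tau)=(w_k(\tau))_{k\ge1}$ from $\RR$ to $\ell^1$ such that:
\begin{enumerate}[(a)]
\item $\displaystyle\lim_{n\to\infty}\sum_{k\ge1}\Big|\frac{(\log n)^{3/2}}{n^{\lambda}}N_{n,k}-w_k(\log n)\Big|=0$.
\item For all $k\ge1$ and $\tau\in\RR$,
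\[
\frac1L\int_0^Lw_k(u)\,\d u=W\pi(k)\qquad\text{and}\qquad
e^{-\lambda L}\le\frac{\sum_{j\ge k}w_j(\tau)}{W\sum_{j\ge k}\pi(j)}\le e^{\lambda L}.
\]
\item The map $\tau\mapsto w(\tau)/\|w(\tau)\|_1$ is not constant.
\end{enumerate}
In particular, with probability one, $(\pi_n)$ is tight and does not converge.
\end{theorem}

The limit points of $(\pi_n)$ therefore form a closed curve, and each of them gives mass of order $k^{-\gamma}\log k$ to $[k,\infty)$.
For $p=1/2$ one finds $\gamma\approx0.471$ and $\lambda\approx0.957$, and the degree distribution asymptotically repeats itself whenever $n$ is multiplied by $4$.

The second result shows that convergence extends to the endpoint $p=1/e$, and that it holds almost surely.
Define
\begin{equation}\label{def:beta}
\beta=\begin{cases}
0&\text{if }p<1/e\text{ or }p>p_*,\\
1/2&\text{if }p=1/e\text{ or }p=p_*,\\
3/2&\text{if }1/e<p<p_*.
\end{cases}
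\end{equation}

\begin{theorem}\label{thm:conv}
Let $p\le1/e$.
There is a probability law $\pi$, depending only on $p$, such that with probability one $\|\pi_n-\pi\|_1\to0$ and $n^{-2p}(\log n)^{\beta}N_n$ converges to a limit in $(0,\infty)$.
If $p=1/e$, then $\pi(k)\sim Ck^{-2}$ for some $C>0$.
\end{theorem}

For $p\ge p_*$ the degrees tend to infinity, and the third result gives their scale. Put
\begin{equation}\label{def:Ups}
\Upsilon(a)=e^{-a^2/2}\quad\text{if }p=p_*,\qquad
\Upsilon(a)=\frac1{\sqrt{2\pi}}\int_a^\infty e^{-y^2/2}\,\d y\quad\text{if }p>p_*.
\end{equation}
Note that $p-b$ vanishes at $p_*$ and is positive above it.

\begin{theorem}\label{thm:large}
Let $p\ge p_*$.
With probability one, $n^{-1}(\log n)^\beta N_n$ converges to a limit in $(0,\infty)$, and
\[
\lim_{n\to\infty}\pi_n\Big(\Big\{k:\log k>(p-b)\log n+ab\sqrt{\log n}\Big\}\Big)=\Upsilon(a)
\]
for all $a>0$ if $p=p_*$, and for all $a\in\RR$ if $p>p_*$.
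\end{theorem}

The number of edges is almost surely of exact order $n^{2p}$ (see Proposition \ref{prop:mart}).
Hence the mean degree of the non-isolated vertices stays bounded if and only if $p<1/e$.
It is of order $(\log N_n)^{1/2}$ at $p=1/e$, and of order $N_n^{2p/\lambda-1}(\log N_n)^{3p/\lambda}$ for $1/e<p<p_*$.
The predicted $k^{-2}$ law holds at $p=1/e$ and fails above it.

Some of these quantities have been studied at the level of expectations.
The exponent $\lambda$ appears in the work of Hermann and Pfaffelhuber \cite{HP21} on the expected proportion of non-isolated vertices.
For $p>p_*$, Barbour and Lo \cite{BL} proved a central limit theorem for the logarithm of the degree under the expected degree distribution.
The Gaussian part of Theorem \ref{thm:large} is its almost sure counterpart.

The three theorems are proved in Subsection \ref{sub:limits}.
The method comes from the work of Kouritzin and L\^e \cite{KL} on Fleming--Viot processes with decaying sampling rates, which builds on Asmussen and Hering \cite{AH}.
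One writes the process in Green function form from an intermediate time $\rho$, discards the noise created after $\rho$, and replaces the mean semigroup by the leading part of its expansion.
This requires neither a spectral gap nor a branching property.
Both are missing here: the mean has polynomial corrections for $1/e\le p\le p_*$, and one duplication changes the degrees of many vertices at once.
Our additions to the scheme are a pathwise bound on this correlated noise, an exact formula for the semigroup, and a coupling which shows that the oscillating terms cannot all vanish.

\subsection{Explanation of the Thresholds and the Period}
The following picture is heuristic and is not used in the proofs.
On the time scale $t=\log n$, the degree along a typical line of descent grows at rate $p$ and is thinned by the factor $p$ at rate one.
It is thus a branching process in the random environment
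\begin{equation}\label{def:xi}
\xi_t=pt-b\,\Pi_t,
\end{equation}
where $\Pi$ is a Poisson process of rate one.
The cases $p<1/e$, $p=1/e$ and $1/e<p<p_*$ correspond to the strongly, intermediately and weakly subcritical regimes of such processes (see Geiger, Kersting and Vatutin \cite{GKV}), and $p_*$ is the critical point.
This accounts for $\lambda$ and $\beta$.

In the weakly subcritical regime, survival is mostly due to environments that make one long positive excursion and return to a bounded level at time $t$.
That level lies in $pt+b\ZZ$, so it retains the value of $t$ modulo $L=b/p$.
In the other regimes $\xi_t$ is spread over many lattice points and the effect averages out.
Up to powers of $m$, the $m$th harmonic carries a factor $e^{-2\pi^2|m|/b}$ (see \eqref{est:B}), so we expect the oscillation to be very hard to detect by simulation.

\subsection{Article Outline}
Section \ref{sec:graph} sets up a martingale problem for the degrees and reduces their long-time behaviour to that of a deterministic semigroup.
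Section \ref{sec:semi} computes and expands this semigroup.
Section \ref{sec:deg} studies the random coefficients in the expansion and completes the proofs.

\section{Partial duplication graphs}\label{sec:graph}
As in \cite{Jor}, we run the model in continuous time, duplicating each vertex at rate one.
The following notation is used throughout.
\begin{itemize}
\item $d_v=d_v(t)$ is the degree of $v$, $u\sim v$ denotes adjacency, and $(\cF_t)$ is the natural filtration.
\item $n(t)$, $N_k(t)$ and $N(t)$ count all vertices, those of degree $k$, and those of positive degree.
\item $S_r(t)=\sum_vd_v(t)^r$ and $c(t)=e^{\lambda t}(1+t)^{-\beta}$.
\item $f_k(x)=x^k$, $\varphi_d(x)=1-(1-x)^d$ and $\psi_d(x)=\varphi_{d+1}(x)-\varphi_d(x)=x(1-x)^d$.
\item $C$ is a finite constant that may change from line to line. In almost sure bounds it may be random.
\end{itemize}
Since $n(t)$ is a Yule process, it has moments of all orders, and $e^{-t}n(t)\to\cE\in(0,\infty)$ almost surely.
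The graph $G_n$ is the state at the time $t_n$ when $n(t)$ reaches $n$, and
\begin{equation}\label{eqn:time}
t_n=\log n-\log\cE+o(1)\quad\text{a.s.}
\end{equation}

\subsection{The martingale problem}
A vertex of degree $d$ gains an edge at rate $pd$, and at rate one it produces a copy whose degree is binomial with parameters $d$ and $p$.
So, for $h$ of polynomial growth, $\sum_vh(d_v(t))$ is the sum of a square integrable martingale and the time integral of
\begin{equation}\label{eqn:drift}
\sum_v\Big[pd_v\big(h(d_v+1)-h(d_v)\big)+\sum_{j=0}^{d_v}\binom{d_v}jp^j(1-p)^{d_v-j}h(j)\Big].
\end{equation}

\begin{lemma}\label{lem:mom}
For each integer $r\ge1$ we have $\EE S_r(t)\le C_re^{\Lambda(r)t}S_r(0)$, where $C_r$ does not depend on the initial graph.
Moreover, $\EE S_1(t)=e^{2pt}S_1(0)$.
\end{lemma}
\begin{proof}
For $h(d)=d^r$, the drift \eqref{eqn:drift} equals $2pS_1$ if $r=1$, and is at most $\Lambda(r)S_r+CS_{r-1}$ if $r\ge2$.
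As $\Lambda$ is convex and $\Lambda(2)-\Lambda(1)=p^2$, the sequence $(\Lambda(r))_{r\ge1}$ is strictly increasing.
Induction on $r$, with $S_{r-1}(0)\le S_r(0)$, gives the claim.
\end{proof}

We encode the degrees in the random polynomial
\[
H_t=\sum_v\varphi_{d_v(t)}=\sum_{k\ge1}N_k(t)\varphi_k=\sum_{j\ge0}R^j_t\,\psi_j,\qquad R_t^j=\#\{v:d_v(t)>j\}.
\]
Note that $H_t(1)=N(t)$, and that $R^j_t$ and $H_t(x)$, $x\in[0,1]$, are nondecreasing in $t$.
Let $M^j$ be the martingale part of $R^j$, with $M^j_0=0$.
Degrees are smaller than $n(t)$, so $M^j_t=0$ for $j\ge n(t)$.
Taking $h(d)=\varphi_d(x)$ in \eqref{eqn:drift} gives
\begin{equation}\label{eqn:MP}
H_t=H_0+\int_0^t\cA H_s\,\d s+M_t,\qquad M_t=\sum_{j\ge0}M^j_t\psi_j,
\end{equation}
where
\[
\cA f(x)=px(1-x)f'(x)+f(px).
\]

The operator $\cA-1$ generates the process on $[0,1]$ that follows $\dot y=py(1-y)$ and is multiplied by $p$ at rate one.
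This dual process was introduced in \cite{HP16}.
With $\xi$ as in \eqref{def:xi}, its path from $x$ is
\begin{equation}\label{def:Y}
Y_t^x=\frac{xe^{\xi_t}}{1+xJ_t},\qquad J_t=p\int_0^te^{\xi_s}\,\d s .
\end{equation}
Writing $\bE$ for expectation over $\xi$, we define the positive semigroup
\[
T_tf(x)=e^t\,\bE f(Y_t^x).
\]
By \eqref{def:Y} it preserves $C^1[0,1]$, and on this space $\partial_tT_tf=T_t\cA f=\cA T_tf$.

\subsection{Long term asymptotics}
On a bounded time interval, $V_s=H_s-M_s$ is an absolutely continuous path in a finite dimensional space of polynomials, and $\partial_sV_s=\cA V_s+\cA M_s$.
Hence $\partial_s(T_{t-s}V_s)=T_{t-s}\cA M_s$.
Integrating over $[\rho,t]$ yields
\begin{equation}\label{eqn:green}
H_t-T_{t-\rho}H_\rho=M_t-T_{t-\rho}M_\rho+\int_\rho^tT_{t-s}\cA M_s\,\d s,\qquad 0\le\rho\le t .
\end{equation}
This is the Green function representation, with the stochastic integral $\int_\rho^tT_{t-s}\,\d M_s$ integrated by parts.
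In this form it holds for all $\rho$, $t$ and $x$ simultaneously.

\medskip\noindent\textbf{Size of the noise.}
The ratio $\lambda/p=\min_{0\le s\le1}(s+p^{s-1})$ is nonincreasing in $p$, and equals $1/p_*>7/4$ at $p_*$.
Since $\Lambda(3)/p=3+p^2<7/2$ for $p\le p_*$, we have
\begin{equation}\label{eqn:gap}
\Lambda(2)<\Lambda(3)<2\lambda\qquad\text{for }p\le p_*.
\end{equation}
Let $\chi(x)=x$ if $p\le p_*$, and $\chi(x)=1$ if $p>p_*$.

\begin{lemma}\label{lem:noise}
There is a constant $\lambda'<\lambda$ such that, almost surely,
\[
|M_t(x)|+|\cA M_t(x)|\le Ce^{\lambda't}\chi(x)\qquad\text{for all }t\ge0,\ x\in[0,1].
\]
\end{lemma}
\begin{proof}
Consider the submartingales $Q_t^\pm=\sum_j(j+1)^{\pm1}|M_t^j|^2$.
Let $n_j(v)$ be the number of neighbours of $v$ with degree $j$.
When $v$ is duplicated, $R^j$ increases by at most $\1_{\{d_v>j\}}+n_j(v)$.
The square of this jump is at most $2\cdot\1_{\{d_v>j\}}+2d_vn_j(v)$.
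Summing over $j$ and $v$, the compensator of $Q^+$ grows at rate at most
\[
2\sum_vd_v^2+4\sum_v\sum_{u\sim v}d_ud_v\le6S_3,
\]
where we used $2d_ud_v\le d_u^2+d_v^2$.
The compensator of $Q^-$ grows at rate at most
\[
2\sum_vd_v\Big(1+\sum_{u\sim v}\frac1{d_u}\Big)\le4n(t)\max_vd_v\le4n(t)S_r(t)^{1/r}
\]
for each integer $r\ge2$.
Lemma \ref{lem:mom} and H\"older's inequality give
\[
\EE Q_t^+\le Ce^{\Lambda(3)t},\qquad \EE Q_t^-\le Ce^{(1+\Lambda(r)/r)t}.
\]
Let $Q=Q^+$ if $p\le p_*$ and $Q=Q^-$ otherwise.
Then $\EE Q_t\le Ce^{2\lambda''t}$ for some $\lambda''\in(0,\lambda)$.
In the first case this is \eqref{eqn:gap}, and in the second it follows from $\lambda=1$ and $\Lambda(r)/r\to p$.
By Doob's inequality and the Borel--Cantelli lemma along integer times, $Q_t\le C(1+t)^2e^{2\lambda''t}$ for all $t$, almost surely.

Next, $\cA\psi_j(x)=px(1-x)^j(1-(j+1)x)+px(1-px)^j$, so
\[
|\psi_j(x)|+|\cA\psi_j(x)|\le C\min\{x,(j+1)^{-1}\}.
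\]
We use the first bound in the minimum if $p\le p_*$ and the second otherwise.
In both cases the Cauchy--Schwarz inequality gives
\[
|M_t(x)|+|\cA M_t(x)|\le C\chi(x)\Big(\sum_{j<n(t)}\frac1{j+1}\Big)^{1/2}Q_t^{1/2}.
\]
Since $\log n(t)\le C(1+t)$, any $\lambda'\in(\lambda'',\lambda)$ will do.
\end{proof}

\begin{proposition}\label{prop:reduce}
Assume that
\begin{equation}\label{con:T}
T_t\chi(x)\le Cc(t)\qquad\text{for all }t\ge0,\ x\in[0,1].
\end{equation}
Then there is $\delta>0$ such that, almost surely,
\[
\sup_{x\in[0,1]}|H_t(x)-T_{t-\rho}H_\rho(x)|\le Ce^{-\delta\rho}c(t)\qquad\text{for all }t\ge\rho\ge0 .
\]
\end{proposition}
\begin{proof}
For $0\le s\le t$ we have $c(t-s)\le c(t)e^{-\lambda s}(1+s)^{3/2}$.
Fix $\delta\in(0,\lambda-\lambda')$.
By Lemma \ref{lem:noise}, positivity of $T$ and \eqref{con:T},
\[
|T_{t-s}M_s|+|T_{t-s}\cA M_s|\le Ce^{\lambda's}c(t-s)\le Ce^{-\delta s}c(t).
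\]
This bounds each of the three terms on the right of \eqref{eqn:green}.
\end{proof}

\medskip\noindent\textbf{From generating functions to degree counts.}
It will be enough to know $H_t(x)$ for small $x$, by the following form of the continuity theorem.

\begin{lemma}\label{lem:cont}
Let $F^{(i)}=\sum_{k\ge1}a^{(i)}_k\varphi_k$, with nonnegative $a^{(i)}\in\ell^1$, converge pointwise to a finite function $F$ on some interval $(0,x_0)\subset(0,1)$.
Then $F$ extends holomorphically to the disc $\{|x-1|<1\}$, and $\|a^{(i)}\|_1\to F(1)$.
If also $F(0+)=0$, then $a^{(i)}$ converges in $\ell^1$ to the unique $a$ with $F=\sum_ka_k\varphi_k$.
\end{lemma}
\begin{proof}
Since $\varphi_k(x)\ge x$ on $(0,1)$, the norms $\|a^{(i)}\|_1$ are bounded.
As $F^{(i)}(1-y)=\|a^{(i)}\|_1-\sum_ka_k^{(i)}y^k$, the functions $F^{(i)}$ are uniformly bounded on the disc.
By Vitali's theorem they converge there locally uniformly.
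So $\|a^{(i)}\|_1\to F(1)$ and $a_k^{(i)}\to a_k$, where $F(1-y)=F(1)-\sum_ka_ky^k$.
If $F(0+)=0$, then $\sum_ka_k=F(1)$ and Scheff\'e's lemma applies.
\end{proof}

\begin{remark}
Proposition \ref{prop:reduce} allows us to send $t$ to infinity first and $\rho$ afterwards.
We therefore need the asymptotics of $T_tf$ only for a fixed polynomial $f$ with $f(0)=0$, and we need no error rate.
\end{remark}

\section{The dual semigroup}\label{sec:semi}
On monomials,
\begin{equation}\label{eqn:mono}
\cA f_k=\Lambda(k)f_k-pkf_{k+1}.
\end{equation}
For $z\in\CC$, define a linear functional $\ell_z$ on the polynomials vanishing at $0$ by
\[
\ell_z(f_k)=q_k(z):=\prod_{l=1}^{k-1}\frac{\Lambda(l)-z}{pl},\qquad k\ge1 .
\]
By \eqref{eqn:mono}, it is the unique linear functional with
\begin{equation}\label{eqn:eigen}
\ell_z(f_1)=1,\qquad \ell_z(\cA f)=z\,\ell_z(f).
\end{equation}
The zeros of $\Lambda'$ and the corresponding values of $\Lambda$ are
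\[
s_m=\gamma+\frac{2\pi\ii m}{b},\qquad \Lambda(s_m)=\Lambda(\gamma)+\ii m\omega,\qquad \omega=\frac{2\pi}L,\quad m\in\ZZ .
\]
We write $\lambda_m=\lambda+\ii m\omega$.

\subsection{An integral representation}
In this subsection $1/e\le p\le p_*$, so that $0\le\gamma\le1$, $p^\gamma=p/b$ and $\Lambda(s_m)=\lambda_m$.
We turn a residue series into a contour integral, in the manner of Rice's method \cite{FS}.
The function $D$ below is a generalized reciprocal gamma function, of the kind used for exponential functionals of L\'evy processes (see Patie and Savov \cite{PS}).
No result from these works is needed.

For $\re s\ge\gamma$ we have $\re\Lambda'(s)=p-b\re p^s\ge0$, with equality only at the points $s_m$.
Integrating $\Lambda'$ along segments shows that
\begin{equation}\label{eqn:inj}
\Lambda\text{ is injective on }\{\re s\ge\gamma\}.
\end{equation}
Since $1-p<b$, we can fix $\eta\in(0,1)$ with $c_0:=1-p^{-\eta}(1-p)/b>0$.
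For $\re s\ge\gamma-\eta$ and integers $l\ge1$,
\begin{equation}\label{est:sep}
|\Lambda(s+l)-\Lambda(s)|=|pl-p^s(1-p^l)|\ge c_0pl .
\end{equation}
Put $x_0=c_0/2$ and
\[
g(s,x)=\sum_{r\ge0}x^r\prod_{l=1}^r\frac{p(s+l-1)}{\Lambda(s+l)-\Lambda(s)} .
\]
By \eqref{est:sep}, this series is dominated by the binomial series of $(1-|x|/c_0)^{-|s|}$.
So $g$ is holomorphic for $\re s>\gamma-\eta$ and $|x|<c_0$, and
\begin{equation}\label{est:g}
g(s,0)=1,\qquad |g(s,x)|\le2^{|s|}\quad\text{for }|x|\le x_0 .
\end{equation}

Next, let
\[
D(u,z)=\frac1{\Gamma(u+1-z/p)}\prod_{l\ge1}\Big(1+\frac{p^{u+l}}{p(u+l)-z}\Big).
\]
For every integer $j\ge0$,
\begin{equation}\label{eqn:D}
D(u,z)=D(u+j,z)\prod_{l=1}^j\frac{\Lambda(u+l)-z}{p}.
\end{equation}
If $(u,z)$ stays in a bounded set and $j$ is large, then $D(u+j,z)$ is holomorphic and nonzero, and it is positive for real arguments.
Hence $D$ is entire, and it vanishes exactly when $z=\Lambda(u+l)$ for some $l\ge1$.
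It is positive when $u,z$ are real and $z<\Lambda(u+l)$ for all $l\ge1$.
For $k\ge1$ we define
\begin{equation}\label{def:B}
B_k(s)=\frac{\Gamma(s)\,D(s,\Lambda(s))}{p\,(k-1)!\,D(k-1,\Lambda(s))}=q_k(\Lambda(s))B_1(s),
\end{equation}
where the second equality follows from \eqref{eqn:D}.

\begin{lemma}\label{lem:B}
Let $k>\gamma$ be an integer.
\begin{enumerate}[(i)]
\item In $\{\re s\ge\gamma\}$, the poles of $B_k$ are the integers $i\ge k$ and, if $\gamma=0$, the point $0$. They are simple, and the residue of $\Lambda'B_k$ at $i\ge k$ is $-\kappa_{k,i}$, where
\[
\kappa_{k,i}=\prod_{l=k}^{i-1}\frac{pl}{\Lambda(l)-\Lambda(i)} .
\]
\item If $\gamma>0$, then $B_k(s_m)\ne0$ for all $m$, and $B_k(\gamma)>0$.
\item There is $K$ such that
\begin{equation}\label{est:B}
|B_k(s)|\le C|s|^Ce^{-\pi|\im s|}
\end{equation}
whenever $\re s\ge\gamma-\eta$ and $|\im s|\ge K$, and whenever $\re s-\frac12$ is an integer larger than $K$.
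\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{est:sep}, $D(s,\Lambda(s))$ has no zeros in $\{\re s\ge\gamma\}$.
By \eqref{eqn:inj}, the zeros of $D(k-1,\Lambda(s))$ there are the integers $i\ge k$.
The residue is obtained by writing $D(k-1,z)=D(i,z)\prod_{l=k}^i(\Lambda(l)-z)/p$ and using $\Lambda'(i)\ne0$.
This proves (i).
Part (ii) follows from the same facts and the positivity of $D(\gamma,\lambda)$ and $D(k-1,\lambda)$.

For (iii), it suffices to take $k=1$.
Put $y=p^{s-1}$, which is bounded, and $\zeta=\Lambda(s)/p=s+y$.
Then
\[
D(s,\Lambda(s))=\frac1{\Gamma(1-y)}\prod_{l\ge1}\Big(1+\frac{yp^l}{l-y}\Big)
\]
is an entire function of $y$, and so is bounded.
By the reflection formula,
\[
\frac{\Gamma(s)}{D(0,\Lambda(s))}=\frac{\pi}{\sin\pi\zeta}\,\frac{\Gamma(s)}{\Gamma(\zeta)}\prod_{l\ge1}\Big(1+\frac{p^{l-1}}{l-\zeta}\Big)^{-1}.
\]
For $K$ large, in both regions $\zeta$ is at distance at least $1/4$ from $\ZZ$, and $\sum_lp^{l-1}/|l-\zeta|\le1/2$.
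Thus the product is bounded and $|\sin\pi\zeta|^{-1}\le Ce^{-\pi|\im s|}$.
Stirling's formula gives $|\Gamma(s)/\Gamma(\zeta)|\le C|s|^C$.
\end{proof}

\begin{proposition}\label{prop:int}
Let $k$ be an integer and $\gamma<\sigma<k$. For all $t\ge0$ and $x\in(0,x_0)$,
\begin{equation}\label{eqn:int}
T_tf_k(x)=\frac1{2\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}e^{\Lambda(s)t}\Lambda'(s)B_k(s)\,x^sg(s,x)\,\d s .
\end{equation}
\end{proposition}
\begin{proof}
Fix $t$.
Both sides are holomorphic in the sector $\{0<|x|<x_0,\ |\arg x|<1\}$.
For the left side this follows from \eqref{def:Y}.
For the right side it follows from \eqref{est:g} and \eqref{est:B}, since $\pi>1+\log2$.
So we may assume that $x>0$ is as small as we wish.

As $J_t\le e^{pt}$, we can expand $T_tf_k(x)=\sum_{j\ge k}\alpha_j(t)x^j$ for $|x|<e^{-pt}$.
By $\partial_tT_t=\cA T_t$ and \eqref{eqn:mono},
\[
\alpha_j'=\Lambda(j)\alpha_j-p(j-1)\alpha_{j-1},\qquad\alpha_j(0)=\1_{\{j=k\}},
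\]
with $\alpha_{k-1}=0$. This triangular system has the solution
\[
\alpha_j(t)=(-p)^{j-k}\frac{(j-1)!}{(k-1)!}\sum_{i=k}^je^{\Lambda(i)t}\prod_{\substack{k\le l\le j\\ l\ne i}}\frac1{\Lambda(i)-\Lambda(l)} .
\]
Collecting the terms with the same $i$, we obtain
\begin{equation}\label{eqn:series}
T_tf_k(x)=\sum_{i\ge k}\kappa_{k,i}\,e^{\Lambda(i)t}x^ig(i,x).
\end{equation}
The double series converges absolutely for small $x$, because \eqref{est:sep} gives $|\kappa_{k,i}|\le(2/c_0)^i$.

Now move the contour in \eqref{eqn:int} to $\re s=j+\frac12$, for a large integer $j$.
By \eqref{est:g} and \eqref{est:B} the move is allowed, and the integral over the new line is $O(j^C(2xe^{pt})^j)$.
This tends to zero for small $x$.
By Lemma \ref{lem:B}(i), the poles crossed contribute the terms of \eqref{eqn:series}.
\end{proof}

\subsection{Expansion of the semigroup}
We return to general $p$, and put $x_0=1/2$ when $p\notin[1/e,p_*]$.

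\begin{proposition}[Leading part of the semigroup]\label{prop:exp}
Condition \eqref{con:T} holds for every $p$. Moreover, let $f$ be a polynomial with $f(0)=0$.
\begin{enumerate}[(i)]
\item If $p<p_*$, there are functions $F_m$, $m\in\ZZ$, not depending on $f$, such that
\begin{equation}\label{eqn:exp}
\lim_{t\to\infty}\Big|\frac{T_tf(x)}{c(t)}-\sum_{m\in\ZZ}\ell_{\lambda_m}(f)F_m(x)e^{\ii m\omega t}\Big|=0,\qquad x\in(0,x_0),
\end{equation}
and the series converges absolutely.
The function $F_0$ is positive near $0$, and $F_0(0+)=0$.
If $p\le1/e$, then $F_m=0$ for $m\ne0$.
If $1/e<p<p_*$, or if $p=1/e$ and $m=0$, then
\begin{equation}\label{eqn:Fm}
F_m(x)=x^{s_m}\Big(A_m(x)\log\frac1x+\tilde A_m(x)\Big),
\end{equation}
where $A_m$ and $\tilde A_m$ are holomorphic near $0$, $A_m(0)\ne0$ and $A_0(0)>0$.
\item If $p\ge p_*$, there is $\theta>0$, not depending on $f$, such that
\[
\lim_{t\to\infty}\frac{T_tf(x_t)}{c(t)}=\theta\,\ell_1(f)\Upsilon(a)
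\]
whenever $x_t\in(0,x_0)$ and $\big(\log(1/x_t)-(p-b)t\big)/(b\sqrt t)\to a\in[-\infty,\infty)$.
\end{enumerate}
\end{proposition}

In (ii), a constant $x_t$ gives $a=0$ if $p=p_*$ and $a=-\infty$ if $p>p_*$. In both cases $\Upsilon(a)=1$.

\begin{proof}
By linearity we may take $f=f_k$.

\smallskip\noindent\emph{Step 1. The saddle points.}
Let $1/e\le p\le p_*$.
Cut the line $\re s=\gamma$ into the segments $\{s_m+\ii y:|y|\le\pi/b\}$.
On each of them
\begin{equation}\label{eqn:saddle}
\Lambda(s_m+\ii y)-\lambda_m=\ii py+\frac pb(e^{-\ii by}-1)=-\frac{pb}2y^2+O(|y|^3).
\end{equation}
This expression does not depend on $m$, and its real part is at most $-y^2/C$.
Substitute $y=u/\sqrt t$ and apply dominated convergence in $(m,u)$.
For every function $\Theta$ that is continuous and exponentially decaying on the line, we get
\begin{equation}\label{eqn:laplace}
\frac1{2\pi\ii}\int_{\gamma-\ii\infty}^{\gamma+\ii\infty}e^{\Lambda(s)t}\Theta(s)\,\d s
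=\frac{e^{\lambda t}}{\sqrt{2\pi pbt}}\Big(\sum_m\Theta(s_m)e^{\ii m\omega t}+o(1)\Big).
\end{equation}

Suppose now that $0<\gamma<k$.
By Lemma \ref{lem:B} we may take $\sigma=\gamma$ in \eqref{eqn:int}.
By \eqref{est:g}, \eqref{est:B} and Cauchy's estimate, $B_k(s)x^sg(s,x)$ and its $s$-derivative decay exponentially on this line.
We integrate by parts, using $\Lambda'e^{\Lambda t}=t^{-1}\partial_se^{\Lambda t}$, and then apply \eqref{eqn:laplace}.
The result is
\begin{equation}\label{eqn:32}
T_tf_k(x)=e^{\lambda t}t^{-3/2}\Big(\sum_mF_{k,m}(x)e^{\ii m\omega t}+o(1)\Big),
\end{equation}
with the absolutely summable coefficients
\[
F_{k,m}(x)=-\frac1{\sqrt{2\pi pb}}\,\partial_s\big[B_k(s)x^sg(s,x)\big]_{s=s_m}.
\]
By Lemma \ref{lem:B}(ii), $F_{k,m}$ has the form \eqref{eqn:Fm}, with $A_m(0)=B_k(s_m)/\sqrt{2\pi pb}$.

\smallskip\noindent\emph{Step 2. The case $1/e<p<p_*$.}
Here \eqref{eqn:32} holds for all $k\ge1$.
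Since $\Lambda'(s_m)=0$, \eqref{def:B} gives $F_{k,m}=q_k(\lambda_m)F_{1,m}$.
So (i) holds with $F_m=F_{1,m}$.

\smallskip\noindent\emph{Step 3. The case $p\le1/e$.}
Now $\lambda=2p=\Lambda(1)$, so $\ell_\lambda(f_k)=0$ for $k\ge2$.
Changing measure by the martingale $e^{\xi_t+(1-2p)t}$ gives
\[
e^{-\lambda t}T_tf_k(x)=\tilde\bE\Big[\frac{x\,(Y_t^x)^{k-1}}{1+xJ_t}\Big].
\]
Under the new measure $\Pi$ has rate $p$, and $\xi_1$ has mean $p(1-b)$.

If $p<1/e$, this mean is negative, so $J_\infty<\infty$ and $Y_t^x\to0$.
Then (i) holds with $F_0(x)=\tilde\bE[x/(1+xJ_\infty)]$.

If $p=1/e$, the mean is zero, so $\limsup_t\xi_t=\infty$.
As $\xi_s\ge\xi_t-p$ for $s\in[t-1,t]$, we get $J_\infty=\infty$, and hence $e^{-\lambda t}T_tf_1(x)\to0$.
Together with \eqref{eqn:mono}, this gives
\[
e^{-\lambda t}T_tf_1(x)=p\int_t^\infty e^{-\lambda s}T_sf_2(x)\,\d s .
\]
Here $\gamma=1$, so \eqref{eqn:32} holds for $k\ge2$.
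In the last integral, the terms with $m\ne0$ contribute $O(t^{-3/2})$ in total.
Therefore $T_tf_1(x)/c(t)\to2pF_{2,0}(x)$, while $T_tf_k(x)/c(t)\to0$ for $k\ge2$.
So (i) holds with $F_0=2pF_{2,0}$.

\smallskip\noindent\emph{Step 4. The case $p=p_*$.}
Here $\gamma=0$, $b=p$ and $\lambda=1$.
The zero of $\Lambda'$ at $0$ cancels the pole of $B_k$, so we may take $\sigma=0$ in \eqref{eqn:int}.
By \eqref{def:B}, the value of $\Lambda'B_k$ at $0$ is $\Lambda''(0)q_k(1)/p=pq_k(1)$.
Its value at $s_m$, $m\ne0$, is zero.
Also $|x_t^s|=1$ on the line, $x_t^{\ii u/\sqrt t}\to e^{-\ii apu}$, and $g(s,x)\to g(0,x)=1$ as $s\to0$, uniformly in $|x|\le x_0$.
The substitution and domination of Step 1 give
\[
\lim_{t\to\infty}\sqrt t\,e^{-t}T_tf_k(x_t)=\frac{pq_k(1)}{2\pi}\int_\RR e^{-p^2u^2/2-\ii apu}\,\d u=\frac{q_k(1)}{\sqrt{2\pi}}e^{-a^2/2}.
\]
This is (ii) with $\theta=(2\pi)^{-1/2}$.

\smallskip\noindent\emph{Step 5. The case $p>p_*$.}
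By time reversal, $1/Y_t^x$ has the law of $e^{-\xi_t}/x+I_t$, where $I_t=p\int_0^te^{-\xi_s}\,\d s$.
Since $\xi$ has drift $p-b>0$, the limit $I_\infty$ is finite.
The variable $(\xi_t-(p-b)t)/(b\sqrt t)$ is asymptotically standard normal.
It is asymptotically independent of $I_u$ for each fixed $u$, and hence of $I_\infty$.
In the limit, $e^{-\xi_t}/x_t$ is $0$ or $\infty$ according as the normal variable is above or below $a$.
Thus
\[
e^{-t}T_tf(x_t)\to\Upsilon(a)\,\ell(f),\qquad\text{where }\ell(f)=\bE f(1/I_\infty).
\]
For fixed $x$, both $e^{-t}T_tf(x)$ and its derivative $e^{-t}T_t(\cA f-f)(x)$ converge, which forces $\ell(\cA f)=\ell(f)$.
By the uniqueness in \eqref{eqn:eigen}, $\ell=\theta\ell_1$ with $\theta=\ell(f_1)>0$.

\smallskip\noindent\emph{Step 6. Condition \eqref{con:T}.}
For $p>p_*$ we have $T_t\chi=e^t=c(t)$.
For $p\le p_*$, fix $x_1\in(0,x_0)$.
By \eqref{def:Y}, $Y_t^x\le Y_t^{x_1}/x_1$ for all $x\in[0,1]$, and we have shown that $T_tf_1(x_1)\le Cc(t)$.
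\end{proof}

The law $\pi$ of Theorems \ref{thm:osc} and \ref{thm:conv} will be $\nu/\|\nu\|_1$, with $\nu$ given by the next lemma.

\begin{lemma}\label{lem:nu}
Let $p<p_*$. Then $F_0=\sum_{k\ge1}\nu_k\varphi_k$ for a nonnegative, nonincreasing $\nu\in\ell^1$ with $\nu_1>0$.
For some $C>0$, we have $\nu_k\sim Ck^{-2}$ if $p=1/e$, and $\nu_k\sim Ck^{-1-\gamma}\log k$ if $1/e<p<p_*$.
\end{lemma}
\begin{proof}
Summing a geometric series shows that
\[
Y_t^x=\sum_{k\ge1}\frac{e^{\xi_t}J_t^{k-1}}{(1+J_t)^{k+1}}\,\varphi_k(x).
\]
So the function $L^{-1}\int_t^{t+L}T_sf_1/c(s)\,\d s$ has nonnegative, nonincreasing coefficients with respect to $(\varphi_k)$.
It converges to $F_0\not\equiv0$ by \eqref{eqn:exp}, and Lemma \ref{lem:cont} gives the first claim.

By \eqref{eqn:Fm}, as $x\downarrow0$,
\[
\sum_kk(k-1)\nu_k(1-x)^{k-2}=-F_0''(x)\sim Cx^{\gamma-2}\,l(1/x),
\]
where $C>0$, $l=\log$ if $\gamma<1$, and $l=1$ if $\gamma=1$.
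Karamata's Tauberian theorem for power series with nonnegative coefficients \cite[Corollary 1.7.3]{BGT} turns this into
\[
\sum_{j\le k}j(j-1)\nu_j\sim\frac{C}{\Gamma(3-\gamma)}k^{2-\gamma}l(k).
\]
Since $\nu$ is nonincreasing, the increments of this sum over $((1-\varepsilon)k,k]$ and $(k,(1+\varepsilon)k]$ bound $\nu_k$ from above and from below.
Letting $k\to\infty$ and then $\varepsilon\to0$ gives the asymptotics.
\end{proof}

\section{Degree distributions of partial duplication graphs}\label{sec:deg}
Applying Proposition \ref{prop:exp} to the polynomial $H_\rho$ produces the random coefficients $Z_\rho(\lambda_m)$, where
\[
Z_t(z)=e^{-zt}\ell_z(H_t)=e^{-zt}\sum_vh_z(d_v(t)),\qquad h_z(d)=\ell_z(\varphi_d).
\]
We have $h_z(0)=0$, $h_z(1)=1$ and $h_z(d+1)-h_z(d)=\ell_z(\psi_d)$.
Also $h_{2p}(d)=d$, so $Z_t(2p)=e^{-2pt}S_1(t)$ is the continuous-time form of the edge martingale of \cite{HP16}.
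Let $\cZ=\{\lambda_m:m\in\ZZ\}$ if $1/e<p<p_*$, and $\cZ=\{\lambda\}$ otherwise.

\subsection{Martingale limits}
\begin{lemma}\label{lem:h}
The function $h_\lambda$ is nondecreasing and concave, and it is bounded if $p>p_*$.
For each $z\in\cZ$ there is $C_z<\infty$ with
\begin{equation}\label{est:dom}
|\ell_z(\psi_d)|\le C_z\,\ell_\lambda(\psi_d)\le C_z\qquad\text{for all }d\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be a polynomial with $f(0)=0$ and $f\ge0$ on $[0,1]$.
Then $T_tf\ge0$.
If $p\ge p_*$, Proposition \ref{prop:exp}(ii) gives $\ell_\lambda(f)\ge0$.
If $p<p_*$, the periodic function in \eqref{eqn:exp} is nonnegative, so its Fourier coefficients satisfy
\[
|\ell_{\lambda_m}(f)F_m(x)|\le\ell_\lambda(f)F_0(x).
\]
For $\lambda_m\in\cZ$ we can choose $x$ with $F_0(x)>0$ and $F_m(x)\neq0$.
In all cases, then, $\ell_\lambda(f)\ge0$ and $|\ell_z(f)|\le C_z\ell_\lambda(f)$ for $z\in\cZ$.
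Applying this to $\psi_d$ and to $\psi_d-\psi_{d+1}$ gives monotonicity, concavity and \eqref{est:dom}.
Finally, if $p>p_*$, then $\theta h_1(d)=\lim_te^{-t}T_t\varphi_d(x)\le1$.
\end{proof}

\begin{proposition}\label{prop:mart}
For $z\in\cZ\cup\{2p\}$, the process $Z_t(z)$ is a martingale bounded in $L^2$.
Its limit is denoted by $Z(z)$.
Almost surely, $Z(2p)>0$ and $Z(\lambda)>0$.
\end{proposition}
\begin{proof}
By \eqref{est:dom}, $h_z$ is Lipschitz.
Applying $\ell_z$ to \eqref{eqn:MP} and using \eqref{eqn:eigen}, we see that $Z_t(z)$ is a martingale.
When $v$ is duplicated, $\ell_z(H_t)$ changes by at most $Cd_v$.
So, if $\Lambda(2)<2\re z$, Lemma \ref{lem:mom} gives
\begin{equation}\label{est:var}
\sup_t\EE|Z_t(z)-Z_0(z)|^2\le C\int_0^\infty e^{-2s\re z}\,\EE S_2(s)\,\d s\le CS_2(0),
\end{equation}
with $C$ independent of the initial graph.
This applies to $z=2p$ for all $p$, and by \eqref{eqn:gap} to $z\in\cZ$ for $p\le p_*$.
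For the real values of $z$ among these, the Markov property and the Cauchy--Schwarz inequality yield
\begin{equation}\label{est:PZ}
\PP(Z(z)>0\mid\cF_t)\ge\frac{\EE[Z(z)\mid\cF_t]^2}{\EE[Z(z)^2\mid\cF_t]}\ge\Big(1+\frac{CS_2(t)}{\ell_z(H_t)^2}\Big)^{-1}.
\end{equation}
By L\'evy's zero-one law, the left side converges to $\1_{\{Z(z)>0\}}$.
As $S_2\le S_1^2$, we conclude that $Z(2p)>0$ almost surely.

Let $p\le p_*$.
We have $\ell_\lambda(H_t)\ge N(t)\ge S_1(t)^2/S_2(t)$.
By Lemma \ref{lem:mom} and the Borel--Cantelli lemma, $S_2(t)\le Ct^2e^{(2p+p^2)t}$ at integer times $t\ge1$.
Since $Z(2p)>0$, at these times
\[
\frac{S_2(t)}{\ell_\lambda(H_t)^2}\le\frac{S_2(t)^3}{S_1(t)^4}\le Ct^6e^{(3p^2-2p)t}.
\]
This tends to zero because $p_*<2/3$.
So \eqref{est:PZ} gives $Z(\lambda)>0$ almost surely.

Let $p>p_*$. Then $1\le h_1(d)\le C$ for $d\ge1$.
Every non-isolated vertex descends from one that is non-isolated at time zero, so $N(t)$ is bounded by a Yule process started from $N(0)$.
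Hence $\EE Z_t(1)^2\le CN(0)^2\le CZ_0(1)^2$, uniformly in $t$ and in the initial graph.
The middle term of \eqref{est:PZ} is then bounded below by a positive constant, and we conclude as before.
\end{proof}

The other limits $Z(\lambda_m)$ are complex, and the second moment argument does not keep them away from zero.
We compare instead the two outcomes of duplicating a vertex of degree one.

\begin{proposition}\label{prop:nonzero}
Let $1/e<p<p_*$.
Assume that, from every initial graph with an edge, some vertex of degree one is eventually duplicated, almost surely.
Then the event
\[
\Omega_0=\{Z(\lambda_m)=0\text{ for all }m\ne0\}
\]
has probability zero.
\end{proposition}
\begin{proof}
Write $\PP_G$ for the law of the process started from $G$.

\smallskip\noindent\emph{Step 1. A coupling.}
Let $G^-$ be a graph with an isolated vertex $v_0$ and a vertex $u_0$ of degree $d\ge1$.
Let $G^+$ be $G^-$ with the edge $\{u_0,v_0\}$ added.
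Let $G^\circ$ have the same vertices and only this edge.
Run the three processes with the same duplication times.
Give each pair $(v',u)$ of a new vertex and an older vertex a single coin with success probability $p$.
In each process, join $v'$ to $u$ if the coin succeeds and $u$ is a neighbour of the parent of $v'$ in that process.

By induction, the edge set of the $+$ process is always the disjoint union of the other two.
So $d_v^+(t)=d_v^-(t)+d_v^\circ(t)$ for all $v$ and $t$.
For $z\in\cZ$, \eqref{est:dom} and the concavity of $h_\lambda$ give
\[
|h_z(d_v^+)-h_z(d_v^-)|\le C_z\big(h_\lambda(d_v^+)-h_\lambda(d_v^-)\big)\le C_zh_\lambda(d_v^\circ).
\]
Therefore $U_m=Z^+(\lambda_m)-Z^-(\lambda_m)$ satisfies $|U_m|\le C_{\lambda_m}Z^\circ(\lambda)$.
By \eqref{est:var}, $\EE|U_m|^2\le C'_m$, where $C_m'$ does not depend on $G^-$.
Also $\EE U_m=1+\ell_{\lambda_m}(\psi_d)$. Thus
\begin{equation}\label{est:U}
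\PP(U_m\ne0)\ge|1+\ell_{\lambda_m}(\psi_d)|^2/C_m' .
\end{equation}

\smallskip\noindent\emph{Step 2. Choice of the harmonic.}
The nonincreasing sequence $\ell_\lambda(\psi_d)$ tends to zero.
Otherwise $h_\lambda(d)\ge d/C$ for all $d$, and then $e^{\lambda t}Z_0(\lambda)\ge e^{2pt}S_1(0)/C$ for all $t$, which is impossible as $\lambda<2p$.
So, by \eqref{est:dom}, $|1+\ell_{\lambda_1}(\psi_d)|\ge1/2$ for all but finitely many $d$.
For each remaining $d\ge1$, the polynomial $z\mapsto1+\ell_z(\psi_d)$ has degree $d$, and hence is nonzero at some $\lambda_m$ with $m\ne0$.

Consequently there is $\varepsilon>0$ such that, for every $d\ge1$, the right side of \eqref{est:U} is at least $\varepsilon$ for some $m\ne0$.
On $\{U_m\ne0\}$, the event $\Omega_0$ fails for at least one of the two processes. It follows that
\begin{equation}\label{est:two}
\PP_{G^+}(\Omega_0^c)+\PP_{G^-}(\Omega_0^c)\ge\varepsilon .
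\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.}
Start from any graph $G$ with an edge, and wait for the first duplication of a vertex of degree one.
Given the past and the vertex chosen, the new graph is of the form $G^+$ with probability $p$, and is the corresponding $G^-$ otherwise.
The event $\Omega_0$ is invariant under time shifts.
So the strong Markov property and \eqref{est:two} give $\PP_G(\Omega_0)\le1-\varepsilon\min(p,1-p)$.
As $G$ was arbitrary, the same bound holds for $\PP(\Omega_0\mid\cF_t)$ at all times.
L\'evy's zero-one law gives $\PP(\Omega_0)=0$.
\end{proof}

\subsection{Limit theorems for degree distributions}\label{sub:limits}
We work on an event of probability one on which \eqref{eqn:time} and the conclusions of Propositions \ref{prop:reduce} and \ref{prop:mart} hold.

\begin{proof}[Proof of Theorem \ref{thm:osc}(a), (b) and Theorem \ref{thm:conv}]
Let $p<p_*$ and $x\in(0,x_0)$.
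For $\rho\ge0$, define the continuous $L$-periodic function
\[
\Psi_\rho(\tau,x)=\sum_mZ_\rho(\lambda_m)F_m(x)e^{\ii m\omega\tau}.
\]
We apply Proposition \ref{prop:exp}(i) to $H_\rho$ and use $c(t-\rho)/c(t)\to e^{-\lambda\rho}$.
With Proposition \ref{prop:reduce}, this gives
\[
\limsup_{t\to\infty}\Big|\frac{H_t(x)}{c(t)}-\Psi_\rho(t,x)\Big|\le Ce^{-\delta\rho}.
\]
By periodicity, $\sup_\tau|\Psi_\rho(\tau,x)-\Psi_{\rho'}(\tau,x)|\le C(e^{-\delta\rho}+e^{-\delta\rho'})$.
So $\Psi_\rho(\cdot,x)$ converges uniformly to a continuous $L$-periodic function $\Psi(\cdot,x)$, and
\begin{equation}\label{eqn:Psi}
\frac{H_t(x)}{c(t)}-\Psi(t,x)\to0,\qquad
\frac1L\int_0^L\Psi(\tau,x)e^{-\ii m\omega\tau}\,\d\tau=Z(\lambda_m)F_m(x)\quad(\lambda_m\in\cZ).
\end{equation}
If $p\le1/e$, then simply $\Psi(\tau,x)=Z(\lambda)F_0(x)$.

We shall use the following observation twice.
Suppose that $V\ge0$ is nondecreasing and $V(t)/c(t)-u(t)\to0$, where $u$ is continuous and $L$-periodic with mean $\bar u$.
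Then $e^{\lambda\tau}u(\tau)$ is nondecreasing, and therefore
\begin{equation}\label{est:harnack}
e^{-\lambda L}\bar u\le u(\tau)\le e^{\lambda L}\bar u .
\end{equation}
With $V(t)=H_t(x)$, this gives $\Psi(\tau,x)\le e^{\lambda L}Z(\lambda)F_0(x)$. In particular $\Psi(\tau,0+)=0$.

Take any sequence of times that tends to infinity and converges to $\tau$ modulo $L$.
By \eqref{eqn:Psi} and Lemma \ref{lem:cont}, $(N_k(t)/c(t))_{k\ge1}$ converges along it in $\ell^1$.
The limit $\hat w(\tau)$ is determined by $\Psi(\tau,\cdot)=\sum_k\hat w_k(\tau)\varphi_k$.
Since this holds for every such sequence, $\hat w$ is continuous and
\begin{equation}\label{eqn:l1}
\lim_{t\to\infty}\sum_{k\ge1}\Big|\frac{N_k(t)}{c(t)}-\hat w_k(t)\Big|=0 .
\end{equation}
By \eqref{eqn:Psi} with $m=0$ and Lemma \ref{lem:nu}, the mean of $\hat w_k$ is $Z(\lambda)\nu_k$.
Now put
\[
w(\tau)=\cE^{-\lambda}\hat w(\tau-\log\cE),\qquad W=\cE^{-\lambda}Z(\lambda)\|\nu\|_1,\qquad\pi=\nu/\|\nu\|_1 .
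\]
Then $W>0$ by Proposition \ref{prop:mart}, and the asymptotics of $\pi(k)$ are given by Lemma \ref{lem:nu}.
Part (a) follows from \eqref{eqn:l1} and \eqref{eqn:time}.
The bounds in (b) follow from \eqref{est:harnack} with $V(t)=R_t^{k-1}$.
For $p\le1/e$ we have $w\equiv W\pi$, so \eqref{eqn:l1} and \eqref{eqn:time} give Theorem \ref{thm:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}(c)]
The mean of $\hat w_1$ is $Z(\lambda)\nu_1>0$.
So \eqref{eqn:l1} gives $\int_0^\infty N_1(t)\,\d t=\infty$ almost surely, for every initial graph with an edge.
Vertices of degree one are duplicated at total rate $N_1(t)$, so such a duplication occurs almost surely.
Hence Proposition \ref{prop:nonzero} applies.

Suppose that $w/\|w\|_1$ is constant.
Then $\Psi(\tau,x)=\|\hat w(\tau)\|_1F(x)$ for some function $F$.
By \eqref{eqn:Psi}, every $Z(\lambda_m)F_m$ is a multiple of $F$.
As $Z(\lambda)F_0\not\equiv0$, every $Z(\lambda_m)F_m$ is then a multiple of $F_0$.
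However, by \eqref{eqn:Fm},
\[
\frac{F_m(x)}{F_0(x)}\sim\frac{A_m(0)}{A_0(0)}\,x^{2\pi\ii m/b}\qquad\text{as }x\downarrow0,
\]
which has no limit for $m\ne0$.
Thus $Z(\lambda_m)=0$ for all $m\ne0$, and this event has probability zero.

Finally, (a) and (b) give $\|\pi_n-w(\log n)/\|w(\log n)\|_1\|_1\to0$.
The range of $w/\|w\|_1$ is compact in $\ell^1$, so $(\pi_n)$ is tight.
Every $\tau$ is a limit point of $\log n$ modulo $L$, so $(\pi_n)$ does not converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $x_t$ and $a$ be as in Proposition \ref{prop:exp}(ii).
A shift of time by a fixed $\rho$ does not change $a$, so $T_{t-\rho}H_\rho(x_t)/c(t)\to\theta Z_\rho(1)\Upsilon(a)$.
Letting $\rho\to\infty$ in Proposition \ref{prop:reduce}, we obtain
\begin{equation}\label{eqn:large}
\frac{H_t(x_t)}{c(t)}\to\theta Z(1)\Upsilon(a).
\end{equation}
In particular, $H_t/c(t)$ converges on $(0,x_0)$ to the constant $\theta Z(1)$.
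By the first part of Lemma \ref{lem:cont}, $N(t)/c(t)\to\theta Z(1)$, which is positive by Proposition \ref{prop:mart}.

Now let $y_t(a)=\exp((p-b)t+ab\sqrt t)$, with $a$ as in the theorem, and let $\varepsilon>0$.
We have $1-e^{-dx}\le\varphi_d(x)\le\min(1,dx)$.
So, for large $t$ and all $d\ge1$,
\[
\big(1-\exp(-e^{\varepsilon b\sqrt t})\big)\1_{\{d>y_t(a+\varepsilon)\}}\le\varphi_d\big(1/y_t(a)\big)\le\1_{\{d>y_t(a-\varepsilon)\}}+e^{-\varepsilon b\sqrt t}.
\]
Sum over the non-isolated vertices, divide by $N(t)$, and apply \eqref{eqn:large} with $x_t=1/y_t(a)$.
Since $\Upsilon$ is continuous and $a$ and $\varepsilon$ are arbitrary,
\[
\frac{\#\{v:d_v(t)>y_t(a)\}}{N(t)}\to\Upsilon(a).
\]
By \eqref{eqn:time}, $t_n-\log n$ converges, and both assertions of the theorem follow.
\end{proof}

\end{document}
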